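\documentclass[12pt,a4paper]{article}
\usepackage{amsfonts,amsmath,mathrsfs,amssymb,indentfirst}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defin}{Definition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\RR}{\mathscr{R}_{(G,S,\Phi)}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Symmetric versions of Laman's Theorem\\ for all point groups in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Connelly, Fowler, Guest, Schulze and Whiteley conjectured that a symmetry-generic bar and joint framework in the plane is isostatic whenever it satisfies the Laman conditions and certain necessary conditions on its fixed joints and bars. Schulze proved this for the groups $\mathcal{C}_2$, $\mathcal{C}_3$ and $\mathcal{C}_s$. We prove the whole conjecture, including the two remaining groups $\mathcal{C}_{2v}$ and $\mathcal{C}_{3v}$.

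More generally, we characterize the independent symmetry-generic frameworks by counts, for every point group in the plane and without assuming that the action is free. This also proves Schulze's conjecture on pinned isostatic frameworks.

For overbraced frameworks we determine the generic matroid of every block of the rigidity matrix that belongs to a one-dimensional character. This gives a deterministic polynomial time test for infinitesimal rigidity for each group $\mathcal{C}_m$ and for $\mathcal{C}_{2v}$.
\end{abstract}

\section{Introduction}

By Laman's Theorem \cite{laman}, the generic plane realizations of a graph are isostatic exactly when the graph satisfies a simple family of counts. Symmetric realizations need not be generic. Starting from the character form of Maxwell's rule \cite{FG}, Connelly, Fowler, Guest, Schulze and Whiteley \cite{cfgsw} showed that the point group of an isostatic plane framework is one of $\mathcal{C}_1,\mathcal{C}_2,\mathcal{C}_3,\mathcal{C}_s,\mathcal{C}_{2v},\mathcal{C}_{3v}$, that no joint is fixed by a non-trivial rotation, and that each symmetry operation of order two fixes exactly one bar. They conjectured that these conditions and the Laman conditions are sufficient for symmetry-generic realizations.

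Schulze proved the conjecture for $\mathcal{C}_3$ in \cite{S3} and for $\mathcal{C}_2$ and $\mathcal{C}_s$ in \cite{S2}. In \cite[Section 6.1]{S3} he posed its analogue for pinned frameworks, where every point group can occur. Symmetry-generic infinitesimal rigidity has since been characterized for $\mathcal{C}_s$ and for the rotation groups of order $2$, $4$, $6$ or odd order less than $1000$, by Schulze and Tanigawa \cite{ST}, Ikeshita and Tanigawa (see \cite{ike}), and La Porta and Schulze \cite{LS1,LS2}. Forced-symmetric rigidity, which concerns only one block of the rigidity matrix, has been characterized for free actions of $\mathcal{C}_s$, of $\mathcal{C}_m$, and of $\mathcal{C}_{mv}$ with $m$ odd \cite{MT,JKT}. To our knowledge, the two dihedral cases of the original conjecture have remained open.

In this paper we prove both conjectures (Theorems \ref{iso} and \ref{pinned}). They follow from a single result for all point groups (Theorem \ref{main}): a symmetry-generic framework is independent if and only if its symmetric subgraphs satisfy the Maxwell counts for the characters with values $\pm1$. Joints may lie on mirrors or at the center of rotation, and bars may be fixed.

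The proof has two parts. We show that the counts allow the directions of the bars to be varied freely, subject only to the symmetry. We may then forget the joints and treat the directions as the variables. In that setting a Henneberg-type induction can be carried out for one representation at a time. The use of directions as variables goes back to Whiteley's work on parallel redrawings \cite{W} and to Tay's frames \cite{tay}. Symmetric forms of this idea appear in \cite{S3,MT,tan}; see also \cite{LSS}.

For overbraced frameworks the known counts are not sufficient in general \cite{JKT,LS2}. In Section \ref{sec:over} we identify all the dependencies in the blocks of one-dimensional characters, and we show that they can be found in polynomial time.

\section{Definitions and preliminaries}

\subsection{Graphs}

Let $G$ be a finite simple graph, with an arbitrary orientation of its edges. For a map $f$ from $V(G)$ to a vector space and an edge $e$ from $a$ to $b$, we write $f_e=f(a)-f(b)$. The \emph{Laman conditions} are that $|E(G)|=2|V(G)|-3$ and that $|E(H)|\leq 2|V(H)|-3$ for each subgraph $H$ with at least one edge.

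\subsection{Infinitesimal rigidity}

A \emph{framework} is a pair $(G,p)$, where $p:V(G)\to\R^2$ satisfies $p_e\neq0$ for all edges $e$. Its \emph{rigidity matrix} $\mathbf{R}(G,p)$ represents the linear map
\[ u\mapsto (p_e\cdot u_e)_{e\in E(G)},\qquad u:V(G)\to\R^2. \]
Let $J$ be the rotation by $\pi/2$, and write $z^\perp=Jz$. The constant maps and the map $Jp$ span the \emph{trivial motions}. They lie in the kernel, and they form a space of dimension three if $G$ has an edge.

The framework is \emph{independent} if $\mathbf{R}(G,p)$ is surjective, and \emph{isostatic} if in addition $|E(G)|=2|V(G)|-3$. Given a set $P\subseteq V(G)$ of \emph{pinned} vertices, the framework is \emph{$P$-independent} (\emph{$P$-isostatic}) if the restriction of $\mathbf{R}(G,p)$ to the maps $u$ that vanish on $P$ is surjective (bijective).

\section{Symmetric frameworks}

\subsection{Symmetry-generic realizations}

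Throughout, $S$ is a finite subgroup of $O(\R^2)$ and $\Phi:S\to\textrm{Aut}(G)$ is a homomorphism. Thus $S$ is a rotation group $\mathcal{C}_m$ or a dihedral group $\mathcal{C}_{mv}$, where $\mathcal{C}_{1v}=\mathcal{C}_s$. We write $xv$ for $\Phi(x)(v)$. Let $\PP$ be the vector space of maps $p:V(G)\to\R^2$ with $p(xv)=xp(v)$ for all $x$ and $v$, and let $\RR$ be the set of frameworks $(G,p)$ with $p\in\PP$.

As in \cite{S3}, such a framework is \emph{$(S,\Phi)$-generic} if every minor of the rigidity matrix of the complete graph on $V(G)$ that vanishes at $p$ vanishes on all of $\PP$. If one framework in $\RR$ is $P$-independent, then so are all the $(S,\Phi)$-generic ones.

A vertex is \emph{central} if it is fixed by a non-trivial rotation. Every $p\in\PP$ puts the central vertices at the origin, and for almost all $p$ no other joints coincide. So $\RR\neq\emptyset$ if and only if no two central vertices are adjacent. In that case an element which fixes an edge $e$ sends $p_e\ne 0$ to $\pm p_e$, so the stabilizer of $e$ is one of the following:
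\begin{itemize}
\item[(E1)] the trivial group;
\item[(E2)] $\{\pm Id\}$, where $-Id$ interchanges the ends of $e$;
\item[(E3)] $\{Id,s\}$, where the reflection $s$ fixes or interchanges the ends;
\item[(E4)] $\{\pm Id,\pm s\}$, where the reflection $s$ fixes the ends and $-Id$ interchanges them.
\end{itemize}

\subsection{The counts}

Let $\Lambda$ be a subgroup of $S$, let $H$ be a $\Lambda$-invariant subgraph of $G$, and let $\chi:\Lambda\to\C^\times$ be a homomorphism. Put
\[ U_\chi(H)=\{u:V(H)\to\C^2 \mid u(xv)=\chi(x)\,x\,u(v)\textrm{ for all }x\in\Lambda,\ v\in V(H)\}. \]
Let $c_\chi(\Lambda)$ be the dimension of $\{t\in\C^2\mid \chi(x)xt=t \textrm{ for all } x\in\Lambda\}$. Let $\tau_\chi(\Lambda)$ be $c_\chi(\Lambda)+1$ if $\chi=\det$ on $\Lambda$, and $c_\chi(\Lambda)$ otherwise. Since $Jx=\det(x)xJ$, this is the dimension of the space of trivial motions in $U_\chi(H)$ when $H$ has an edge. Let $e_\chi(H)$ be the number of $\Lambda$-orbits of edges of $H$ whose stabilizer in $\Lambda$ lies in $\ker\chi$.

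If $x\in\Lambda$ fixes $j_x(H)$ vertices and $b_x(H)$ edges of $H$, we put
\[ m_H(x)=\big(j_x(H)-1\big)\tr x-\det x-b_x(H). \]
This is the character of Fowler and Guest \cite{FG}: the character of the displacements, minus those of the trivial motions and of the bars. Note that $m_H(Id)=2|V(H)|-3-|E(H)|$. If $\chi$ has values $\pm1$, orthogonality of characters gives
\begin{equation}\label{char}
\frac1{|\Lambda|}\sum_{x\in\Lambda}\chi(x)m_H(x)=\dim U_\chi(H)-\tau_\chi(\Lambda)-e_\chi(H).
\end{equation}

The \emph{weight} of a vertex orbit is $2$ if its stabilizers are trivial, $1$ if they are generated by a reflection, and $0$ if its vertices are central. A non-central orbit contributes its weight (with respect to $\Lambda$) to $\dim U_\chi(H)$, for every $\chi$.

\subsection{The block of a character}

Assume that $\RR\ne\emptyset$, and fix a representative of each $S$-orbit of edges. For a homomorphism $\chi:S\to\C^\times$, let $E_\chi$ be the set of representatives whose stabilizer lies in $\ker\chi$. In particular, $E_{\det}$ consists of the representatives of types (E1) and (E2).

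The \emph{$\chi$-block} of the rigidity matrix has the rows $u\mapsto p_e\cdot u_e$, $e\in E_\chi$, on the space $U_\chi(G)$. Here the dot product is extended bilinearly. Let $\mathcal{M}_\chi$ be the matroid of these rows at an $(S,\Phi)$-generic $p$. At such a point the rigidity matrix of each invariant subgraph has its maximum rank over $\PP$, and hence so does each of its isotypic blocks. So $\mathcal{M}_\chi$ does not depend on $p$.

For $F\subseteq E_\chi$, let $r_\chi(F)$ be the rank of the map $u\mapsto(u_e)_{e\in F}$ on $U_\chi(G)$. The function $r_\chi$ is submodular, and it is given by a count. Take the subgraph formed by the orbits of the edges in $F$, choose one component $H_i$ from each orbit of components, and let $\Lambda_i$ be its stabilizer. Then
\begin{equation}\label{rank}
r_\chi(F)=\sum_i\big(\dim U_\chi(H_i)-c_\chi(\Lambda_i)\big),\qquad |F|=\sum_i e_\chi(H_i).
\end{equation}

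\section{Symmetric Henneberg moves for link systems}
\label{sec:links}

A pair of displacements that transforms under a two-dimensional representation assigns a $2\times2$ matrix to each vertex. In this section we study the constraints on these matrices when the directions of the bars are free parameters.

Let $M$ be the space of real $2\times2$ matrices, with the inner product $\tr(X^TY)$. For $x,y\in O(\R^2)$ with $\det x=\det y$, we call the orthogonal map $X\mapsto yXx^{-1}$ a \emph{turn} if $\det x=1$ and a \emph{flip} if $\det x=-1$. Identify $\R^2$ with $\C$ and write $Xz=X_+z+X_-\bar z$. A turn multiplies $X_+$ and $X_-$ by complex numbers of modulus one, whereas a flip is conjugate-linear. A matrix of rank one has $|X_+|=|X_-|\neq0$, so no non-trivial turn fixes it.

Let $r$ be the flip for which $x$ and $y$ are the reflections in the lines spanned by the unit vectors $n$ and $f$, respectively. Its eigenspaces for $1$ and $-1$ are
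\[ \big\langle fn^T,\ f^\perp (n^\perp)^T\big\rangle\qquad\textrm{and}\qquad\big\langle f(n^\perp)^T,\ f^\perp n^T\big\rangle. \]
The only matrices of rank one in these two planes are the multiples of the four matrices shown. We call the lines $\R fn^T$ and $\R f^\perp(n^\perp)^T$ the \emph{colors} of $r$. Every line $\kappa$ spanned by a matrix of rank one is a color of exactly one flip $r_\kappa$.

Fix a finite group $\Gamma$ of turns and flips.

\begin{defin}\upshape
A \emph{link system} consists of a finite $\Gamma$-set $W$ of \emph{vertices}, an additional point $o$ fixed by $\Gamma$, and a finite list of \emph{links} with ends $a,b\in W\cup\{o\}$. Each vertex $v$ is either \emph{free}, with trivial stabilizer and weight $w(v)=2$, or a \emph{mirror vertex}, with stabilizer generated by a flip and weight $w(v)=1$. Each link is either a \emph{thick} link $(a,b)$ or a \emph{thin} link $(a,b,\kappa)$. For a thin link we require that $r_\kappa\in\Gamma$, and that $r_\kappa$ either fixes $a$ and $b$ (an \emph{axial} link) or interchanges $a\neq b$ (a \emph{crossing} link).
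\end{defin}

\begin{defin}\upshape
A \emph{potential} is a $\Gamma$-equivariant map $X:W\cup\{o\}\to M$ with $X(o)=0$. The \emph{rows} of a link are the following linear functionals on the potentials, where $\kappa=\R fn^T$:
\begin{itemize}
\item for a thick link, the two coordinates of $(X(a)-X(b))q$, where $q\in\R^2$ is a parameter belonging to this link;
\item for an axial link, $f^T(X(a)-X(b))n$;
\item for a crossing link, $f^T(X(a)-X(b))n^\perp=2f^TX(a)n^\perp$.
\end{itemize}
The system is \emph{independent} if its rows are linearly independent for some choice of the parameters, and hence for a dense open set of choices.
\end{defin}

Reversing a link, or replacing it by a translate $(ga,gb)$ or $(ga,gb,g\kappa)$ with $g\in\Gamma$, does not affect independence. We do so freely.

A \emph{subsystem} $B$ consists of an invariant set of vertices and some of the links whose ends lie in this set or at $o$. Let $\delta(B)$ be the sum of the weights of its vertex orbits minus the number of its links. Then
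\begin{equation}\label{mod}
\delta(B\cup B')+\delta(B\cap B')=\delta(B)+\delta(B').
\end{equation}
Suppose that $B$ has a vertex and that none of its links ends at $o$. The translates of its links form a graph on its vertices, whose components we call \emph{sheets}. If $\Gamma$ is transitive on the sheets, then $B$ is a \emph{piece}. Otherwise $B$ is a disjoint union of pieces.

\begin{defin}\upshape
A piece is \emph{plain} if it has no thin link, \emph{balanced} if its sheets have trivial stabilizer, and \emph{bilateral} if the stabilizer of a sheet is generated by a flip. It is \emph{monochrome} if it is bilateral and all thin links in a sheet have the same color. A link system is \emph{sparse} if
\begin{itemize}
\item[(S1)] $\delta\geq0$ for every subsystem;
\item[(S2)] $\delta\geq1$ for every piece that is plain or monochrome;
\item[(S3)] $\delta\geq2$ for every balanced piece.
\end{itemize}
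\end{defin}

If a sheet contains a link of color $\kappa$, then it is invariant under $r_\kappa$. In particular, balanced pieces are plain.

\begin{theorem}\label{links}
Every sparse link system is independent.
\end{theorem}
\textbf{Proof.} Let $\F$ be a counterexample for which the number of vertex orbits plus the number of links is as small as possible. Its proper subsystems are independent. We will often use the following fact: if some of the rows are independent, and the other rows are independent on a subspace where the first ones vanish, then all the rows are independent.

\medskip
\textbf{Claim 1.} \emph{Every proper subsystem $B$ with a vertex has $\delta(B)\geq1$.}

Suppose $\delta(B)=0$. Delete the links of $B$ and identify its vertices with $o$. A subsystem $B'$ of the new system has the same value of $\delta$ as the subsystem $B'\cup B$ of $\F$, and every piece of the new system is a piece of $\F$. So the new system is sparse, and hence independent. Since $B$ is independent as well, so is $\F$, a contradiction.

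\medskip
\textbf{Claim 2.} \emph{Let $B\neq\F$ be a plain piece that is balanced with $\delta(B)=2$, or bilateral with $\delta(B)=1$. Then $B$ has no links.}

Otherwise, delete the links of $B$ and contract each of its sheets to a vertex. The new vertex orbit has weight $\delta(B)$. A subsystem containing it comes from a subsystem of $\F$ containing $B$, with the same value of $\delta$. If one of the two is a piece, then so is the other, with the same sheet stabilizers and the same thin links in each sheet. So the contracted system is sparse, and hence independent. The rows of $B$ are independent and vanish on the potentials that are constant on the sheets of $B$. Thus $\F$ is independent, a contradiction.

\medskip
\textbf{Claim 3.} \emph{$\F$ is not a bilateral piece with $\delta(\F)=0$.}

Suppose it is. Translate all links into one sheet $K$, with stabilizer $\{1,r\}$. By (S2), both colors $\R fn^T$ and $\R f^\perp(n^\perp)^T$ of $r$ occur. Potentials correspond to maps $X:K\to M$ with $X(ra)=rX(a)$. This space is a direct sum, according to $X=ff^TX+f^\perp(f^\perp)^TX$. If we use the coordinates $f,f^\perp$ for the thick links, then each row depends on only one summand. The rows for the first summand are rows of the proper subsystem obtained by deleting the links of the second color, so they are independent. The same holds for the second summand, a contradiction.

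\medskip
We now choose a vertex to remove. Let $d(v)$ be twice the number of ends of thick links in $\Gamma v$, plus the number of ends of thin links in $\Gamma v$. Summing over the orbits, we have $\sum d(v)\leq4\sum w(v)$ by (S1). Equality would make $\F$ a disjoint union of plain pieces with $\delta(\F)=0$, contrary to (S2). So we may fix a vertex $v$ with
\[ d(v)<4w(v). \]
Translate the links that meet $\Gamma v$ so that they have an end at $v$. Let $\F_0$ be obtained by deleting these links and the orbit $\Gamma v$. We say that some rows are \emph{independent at $v$} if they are independent on the potentials supported on $\Gamma v$. Since $\F_0$ is independent,
\begin{equation}\label{local}
\textrm{the rows of the links at $v$ are never independent at $v$.}
\end{equation}

Let $\ell$ be a new link for $\F_0$ which has an end other than $o$ and is not of the form $(a,a)$ with $a$ free. We call $\ell$ a \emph{substitute} if the independence of $\F_0+\ell$ would imply that of $\F$.

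\medskip
\textbf{Claim 4.} \emph{For every substitute $\ell$ there is a piece $B\subseteq\F_0$, containing the ends of $\ell$, such that $\delta(B)=1$ and $B+\ell$ is plain or monochrome.}

The system $\F_0+\ell$ is dependent and smaller than $\F$, so it is not sparse. It satisfies (S1) by Claim 1. Hence some piece $B+\ell$ violates (S2) or (S3). If it violates (S3), then $B$ is a disjoint union of balanced pieces with $\delta(B)\leq2$. By (S3) and Claim 2, $B$ is a single free orbit without links. Then $\ell=(a,a)$ with $a$ free, which was excluded. So $B+\ell$ violates (S2), and $\delta(B)\leq1$. By Claim 1, $B$ is a single piece and $\delta(B)=1$. This proves the claim.

We call $B$ a \emph{blocker} of $\ell$. By (S3), a blocker is not balanced.

\medskip
If $v$ is a mirror vertex with at least two links, then by Claim 1 none of them has both ends in $\Gamma v\cup\{o\}$. Since $d(v)\leq3$, either they are all axial, or there is one thick link and one axial link. If $v$ is free, then a thick link with both ends in $\Gamma v$ contributes $4$ to $d(v)$, and every other link at $v$ contributes $2$. If a free $v$ has three links, then by Claim 1 at most one of them is crossing or ends at $o$, and by Claim 2 no two thick links join $v$ to the same vertex. So the following five cases cover all possibilities.

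\medskip
\textbf{Case 1:} \emph{$v$ is a mirror vertex with at most one link.}

Let $r$ be the flip fixing $v$. By (\ref{local}) there is a link at $v$. If it is thick, then its other end is not in $\Gamma v$, by (S2). The map $X\mapsto Xq$ is bijective on the fixed plane of $r$ for generic $q$, contrary to (\ref{local}).

So the link is $(v,b,\R fn^T)$, and $b\neq v$ by (S2). If it is axial, take the potential supported on $\Gamma v$ with $X(v)=fn^T$. Since only $1$ and $r$ fix $fn^T$, the matrix $X(b)$ is either zero or a matrix of norm one different from $fn^T$. So the row has the non-zero value $1-f^TX(b)n$. If the link is crossing, then $\R fn^T$ is not a color of $r$. Hence $f(n^\perp)^T$ is not orthogonal to the fixed plane of $r$, and the row is again non-zero at $v$. Both conclusions contradict (\ref{local}).

\medskip
\textbf{Case 2:} \emph{$v$ is a mirror vertex with two or three links, all axial.}

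Suppose that a color $\kappa$ occurs exactly once at $v$. Then only the row of that link is non-zero on the potentials supported on $\Gamma v$ with $X(v)\in\kappa$. Since the other rows are independent, so is $\F$.

Hence all links at $v$ have the same color $\kappa$. Delete one of them, $(v,b,\kappa)$, and identify $gv$ with $gb$ for all $g\in\Gamma$. Consider a subsystem of the result that is not a subsystem of $\F_0$. It contains one of the other links at $v$. Undoing the identification and restoring the deleted link therefore preserves $\delta$ and, for a piece, the stabilizer and the set of colors of each sheet. So the new system is sparse, and hence independent. The deleted row is non-zero and vanishes when $X(v)=X(b)$. Thus $\F$ is independent, a contradiction.

\medskip
\textbf{Case 3:} \emph{$v$ is free and has at most two links.}

Suppose first that there is a thick link $(v,gv)$. By (S3), $g\neq1$. If $g$ is a flip, then this is the only link, by Claim 2. Its rows are independent for generic $q$, because $X-gX$ ranges over the $(-1)$-eigenspace of $g$. If $g$ is a turn, then its rows are the real coordinates of a complex functional
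\[ (1-\alpha)qX_++(1-\beta)\bar qX_-,\qquad(\alpha,\beta)\neq(1,1), \]
of $X=X(v)$. The rows of a second link, restricted to $\Gamma v$, are among the real coordinates (in a suitable basis) of $zX_++\bar zX_-$, where we may fix $z\neq0$. For generic $q$ the two complex functionals are independent. Each of these conclusions contradicts (\ref{local}).

Suppose next that there is no thick link $(v,gv)$. The four coordinates of $Xz_1$ and $Xz_2$ are independent whenever $z_1$ and $z_2$ are. So (\ref{local}) forces two crossing links with proportional rows. These have the same color, and they form a monochrome piece with $\delta=0$, contrary to (S2).

\medskip
\textbf{Case 4:} \emph{$v$ is free and has three thick links $(v,a_1),(v,a_2),(v,a_3)$.}

Each thick link $\ell_{ij}=(a_i,a_j)$, $i<j$, is a substitute. Indeed, give its parameter to both $(v,a_i)$ and $(v,a_j)$, and give a linearly independent parameter to the third link. After a subtraction, the six rows become the two rows of $\ell_{ij}$ and four rows that are independent at $v$.

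Let $B_{ij}$ be a blocker of $\ell_{ij}$. Any two of these share a vertex. By (\ref{mod}) and Claim 1, their union and their intersection both have $\delta=1$. Adding $\Gamma v$ and its three links to the union gives a piece with $\delta=0$, which is $\F$ by Claim 1. So the union of any two of the blockers is $\F_0$.

By (S2), $\F$ has a thin link. It lies in at least two of the blockers, say in $B_{12}$ and $B_{13}$. Then $B_{12}+\ell_{12}$ and $B_{13}+\ell_{13}$ are monochrome. Let $K_2$ and $K_3$ be their sheets through $a_1$. Since $\delta(B_{12}\cap B_{13})=1$, the intersection is a single piece and is not balanced. Its sheet $K$ through $a_1$ lies in $K_2$ and in $K_3$. Hence $K$, $K_2$ and $K_3$ all have the same stabilizer $\{1,r\}$.

For each $g\in\Gamma$, label the vertices of $gK_2\cup gK_3\cup\{gv\}$ by the coset $g\{1,r\}$. This is consistent, because every common vertex of $B_{12}$ and $B_{13}$ lies in a translate of $K$. The labeling is equivariant and is constant along all links. So $\F$ is bilateral, contrary to Claim 3.

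\medskip
\textbf{Case 5:} \emph{With $\kappa=\R fn^T$ and $r=r_\kappa$, either}
\begin{itemize}
\item[(a)] \emph{$v$ is a mirror vertex with the links $(v,a)$ and $(v,b,\kappa)$, or}
\item[(b)] \emph{$v$ is free with the links $(v,a)$, $(v,b)$ and $(v,rv,\kappa)$.}
\end{itemize}

The link $(a,ra,\kappa)$ is a substitute. To see this, give $(v,a)$ the parameter $n^\perp$, and in (b) give $(v,b)$ the parameter $n$. The functional $f^TX(v)n^\perp$ is zero in (a), and it is half of the crossing row in (b). So we can replace the row $f^T(X(v)-X(a))n^\perp$ by $f^TX(a)n^\perp$, and the other rows at $v$ are independent at $v$.

Let $B$ be a blocker of this link. Adding the link to $B$ gives a monochrome piece, and $B$ is not balanced. So the sheet of $B$ through $a$ has stabilizer $\{1,r\}$.

Now let $\ell$ be any substitute with ends $a$ and $b$. Adding $\Gamma v$ and its links to a blocker of $\ell$ gives $\delta=0$. By Claim 1, this blocker is $\F_0$, and $\delta(\F)=0$. Suppose that $\F_0+\ell$ is bilateral. Its sheet $K$ through $a$ and $b$ contains the sheet of $B$ through $a$, so it has stabilizer $\{1,r\}$. Then $K\cup\{v,rv\}$ is a sheet of $\F$ with the same stabilizer, contrary to Claim 3. Therefore
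\begin{equation}\label{plain}
\F_0+\ell\textrm{ is plain for every substitute $\ell$ with ends $a$ and $b$.}
\end{equation}

The thick link $(a,b)$ is a substitute. In (a) this follows by restricting to the potentials with $X(v)=X(b)$. In (b) it follows as in Case 4, by giving $(v,a)$ and $(v,b)$ the same generic parameter. So $\F_0$ is plain, and hence so is $B$. By Claim 2, $B$ has no links, which means that $ra=a$.

In (a), the link $(v,a)$ now forms a proper plain bilateral piece with $\delta=1$, contrary to Claim 2.

In (b), we also have $rb=b$, by symmetry. Give $(v,a)$ the parameter $n+n^\perp$ and $(v,b)$ the parameter $n$. Their four rows are independent at $v$. Since $f^TX(a)n^\perp=0$, we have
\begin{multline*}
f^TX(v)n^\perp-f^T\big(X(v)-X(a)\big)(n+n^\perp)+f^T\big(X(v)-X(b)\big)n\\
=f^T\big(X(a)-X(b)\big)n.
\end{multline*}
So the axial link $(a,b,\kappa)$ is a substitute. This contradicts (\ref{plain}). $\square$

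\section{The main result}

\begin{theorem}\label{main}
Let $G$ be a graph, $S$ be a finite subgroup of $O(\R^2)$, and $\Phi:S\to\textrm{\upshape Aut}(G)$ be a homomorphism with $\RR\neq\emptyset$. Let $P\subseteq V(G)$ be invariant under $S$, possibly empty. The following are equivalent:
\begin{itemize}
\item[(i)] the $(S,\Phi)$-generic realizations of $G$ are $P$-independent;
\item[(ii)] both of the following conditions hold:
\begin{itemize}
\item[(a)] for every subgroup $\Lambda$ of $S$, every homomorphism $\chi:\Lambda\to\{\pm1\}$, and every $\Lambda$-invariant subgraph $H$ with at least one edge,
\[ \sum_{x\in\Lambda}\chi(x)m_H(x)\geq0; \]
\item[(b)] in every $S$-invariant subgraph, the number of edge orbits is at most the total weight of the unpinned vertex orbits.
\end{itemize}
\end{itemize}
\end{theorem}

If $P=\emptyset$, then (b) follows from (a) and (\ref{char}), with $\Lambda=S$ and $\chi=1$. The proof of the theorem consists of five lemmas.

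\begin{lemma}\label{nec}
In Theorem \ref{main}, (i) implies (ii).
\end{lemma}
\textbf{Proof.} For generic $p$, the map $\mathbf{R}(H,p)$ is surjective and $\Lambda$-equivariant. So it maps $U_\chi(H)$ onto a space of dimension $e_\chi(H)$, with a kernel of dimension at least $\tau_\chi(\Lambda)$. Now (\ref{char}) gives (a). For (b), apply surjectivity with $\Lambda=S$ and $\chi=1$ to the maps that vanish on $P$. $\square$

\medskip
In the next lemma we differentiate a self-stress at a generic point, a device familiar from the study of global rigidity \cite{con}.

\begin{lemma}\label{diff}
Let $(G,p)$ be $(S,\Phi)$-generic, let $\chi:S\to\C^\times$ be a homomorphism, and let $C$ be a circuit of $\mathcal{M}_\chi$, with linear relation $(\omega_e)_{e\in C}$. Suppose that $u\in U_\chi(G)$ satisfies $p_e\cdot u_e=0$ for all $e\in C$, and write $u_e=t_eJp_e$. Then $t_e=0$ for $e\in C\setminus E_{\det}$, and $(\omega_et_e)$ is a linear relation among the rows of the $\det$-block.
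\end{lemma}
\textbf{Proof.} If a reflection $s$ fixes $e\in C$, then $\chi(s)=1$. So $u_e$ and $p_e$ lie in the same eigenspace of $s$, and $t_e=0$.

Let $y\in\PP$. For small $\varepsilon$, the set $C$ is a circuit at $p+\varepsilon y$. Its relation $\omega(\varepsilon)$, normalized by fixing one coefficient, depends smoothly on $\varepsilon$. Differentiating $\sum_e\omega_e(\varepsilon)(p_e+\varepsilon y_e)\cdot u_e=0$ at $\varepsilon=0$ gives
\[ 0=\sum_{e\in C}\omega_e\,y_e\cdot u_e=-\sum_{e\in C}\omega_et_e\;p_e\cdot(Jy)_e. \]
The maps $Jy$ with $y\in\PP$ span $U_{\det}(G)$, so the result follows. $\square$

\medskip
For free actions, the following statement is essentially the plane case of Tanigawa's theorem on symmetric parallel redrawings \cite{tan}.

\begin{lemma}\label{det}
A set $F\subseteq E_{\det}$ is independent in $\mathcal{M}_{\det}$ if and only if $|F'|<r_{\det}(F')$ for all non-empty $F'\subseteq F$. Every circuit $C$ of $\mathcal{M}_{\det}$ satisfies $|C|=r_{\det}(C)$.
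\end{lemma}
\textbf{Proof.} All rows vanish on $u=Jp$, and $u_e\neq0$ for all $e$. So a non-empty set $F'$ has rank less than $r_{\det}(F')$.

Let $C$ be a circuit, and apply Lemma \ref{diff} with $\chi=\det$. The relation of a circuit is unique up to a scalar and has no zero coefficient. So $t$ is constant on $C$. In other words, if the rows of $C$ vanish on $u$, then $(u_e)_{e\in C}$ is a multiple of $(Jp_e)_{e\in C}$. Hence the rank $|C|-1$ of $C$ equals $r_{\det}(C)-1$. Both assertions follow. $\square$

\medskip
We now pass to link systems. Assume (ii), and let $\rho:S\to O(\R^2)$ be a representation with $\det\rho(x)=\det x$ for all $x$. Let $S$ act on $M$ by $X\mapsto\rho(x)Xx^{-1}$. The kernel $N$ of this action lies in $\{\pm Id\}$, and $\Gamma=S/N$ is a group of turns and flips. For a reflection $s\in S$, let $\kappa_s=\R fn^T$, where $sn=n$ and $\rho(s)f=f$.

Define a link system $\F_\rho$ as follows. Send all pinned and all central vertices of $G$ to $o$, and let $W$ be the set of $N$-orbits of the other vertices. For each representative edge $\{a,b\}$, take the link
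\[ (a,b),\qquad(a,o),\qquad(a,b,\kappa_s)\qquad\textrm{or}\qquad(a,o,\kappa_s), \]
according as the edge has type (E1), (E2), (E3) or (E4). Here $a$ and $b$ stand for their images in $W\cup\{o\}$.

\begin{lemma}\label{sparse}
If (ii) holds, then $\F_\rho$ is sparse.
\end{lemma}
\textbf{Proof.} Condition (S1) follows from (b). A piece without links satisfies (S2) and (S3), so let $B$ be a piece with a link. Its links come from edge orbits of types (E1) and (E3) with no pinned or central end. Let $H$ be a component of the subgraph formed by these orbits, and let $\Lambda$ be its stabilizer. The image of $H$ is a sheet of $B$, with stabilizer $\Lambda N/N$. If $\chi:\Lambda\to\{\pm1\}$ is trivial on all edge stabilizers of $H$, then (a) and (\ref{char}) give
\[ \delta(B)=\dim U_\chi(H)-e_\chi(H)\geq\tau_\chi(\Lambda). \]

If $B$ is plain, take $\chi=\det$, so that $\tau_\chi\geq1$. If $B$ is balanced, then $\Lambda\subseteq\{\pm Id\}$. Define $\chi$ by $x=\chi(x)Id$, so that $\tau_\chi\geq2$.

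If $B$ is monochrome but not plain, then a reflection $s$ fixes an edge of $H$, and $\Lambda\subseteq\{\pm Id,\pm s\}$. No edge of $H$ is fixed by $-s$, because such an edge would have the color $\kappa_{-s}\neq\kappa_s$. Let $n$ span the mirror of $s$, and define $\chi$ by $xn=\chi(x)n$. Then $\chi(s)=1$ and $\tau_\chi\geq1$. $\square$

\begin{lemma}\label{suff}
In Theorem \ref{main}, (ii) implies (i).
\end{lemma}
\textbf{Proof.} By (a), (\ref{char}) and (\ref{rank}), we have $|F|<r_{\det}(F)$ for every non-empty $F\subseteq E_{\det}$. So $E_{\det}$ is independent in $\mathcal{M}_{\det}$, by Lemma \ref{det}. The derivative of the angle of $p_e$ in the direction $y\in\PP$ is $-p_e\cdot(Jy)_e/|p_e|^2$. Hence the map which sends $p$ to the angles of the vectors $p_e$, $e\in E_{\det}$, is a submersion at generic points. Its image therefore has non-empty interior.

Every irreducible real representation of $S$ is contained in a representation $\rho:S\to O(\R^2)$ with $\det\rho=\det$. Indeed, those of dimension two have this form, and a character $\chi$ is contained in $\chi\oplus\chi\det$. Choose one such $\rho$ for each irreducible representation. By Lemma \ref{sparse} and Theorem \ref{links}, each of these finitely many systems $\F_\rho$ is independent.

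The thick links of $\F_\rho$ are indexed by $E_{\det}$, and scaling a parameter does not affect independence. So we can choose $(G,p)\in\RR$ such that every $\F_\rho$ has independent rows for the parameters $q_e=p_e$.

Suppose that this framework is not $P$-independent. Let $\Omega\subseteq\R^{E(G)}$ be the orthogonal complement of the image of the maps that vanish on $P$. It is non-zero and $S$-invariant. An irreducible subrepresentation of $\Omega$ gives, for one of the chosen $\rho$, a non-zero map $\sigma:E(G)\to\R^2$ with $\sigma(xe)=\rho(x)\sigma(e)$, both of whose coordinates lie in $\Omega$.

Let $X$ be a potential of $\F_\rho$, regarded as a map on $V(G)$. Each of its two matrix rows is a displacement that vanishes on $P$. So $\sum_{e\in E(G)}\sigma(e)^TX_ep_e=0$. The summand is constant on edge orbits, and hence
\begin{equation}\label{rel}
\sum_{e}|Se|\;\sigma(e)^TX_ep_e=0,
\end{equation}
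where $e$ now runs over the representatives.

If $e=\{a,b\}$ is fixed by $-Id$ and $\sigma(e)\neq0$, then $\rho(-Id)=Id$, and so $X_e=\pm2X(a)$. If $e$ is fixed by the reflection $s$ of (E3) or (E4), with $\kappa_s=\R fn^T$, then $\sigma(e)$ is a multiple of $f$. Moreover, $p_e$ is a non-zero multiple of $n$ if $s$ fixes the ends of $e$, and of $n^\perp$ if $s$ interchanges them. So in all four types, a term of (\ref{rel}) with $\sigma(e)\neq0$ is a non-trivial combination of the rows of the link of $e$. Thus the rows of $\F_\rho$ are dependent, contrary to the choice of $p$. $\square$

\medskip
This completes the proof of Theorem \ref{main}. We can now deduce the conjecture of \cite{cfgsw}.

\begin{theorem}\label{iso}
Let $G$ be a graph with $|V(G)|\geq2$, $S$ be a finite subgroup of $O(\R^2)$, and $\Phi:S\to\textrm{\upshape Aut}(G)$ be a homomorphism. The following are equivalent:
\begin{itemize}
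\item[(i)] $\RR\neq\emptyset$ and the $(S,\Phi)$-generic realizations of $G$ are isostatic;
\item[(ii)] $G$ satisfies the Laman conditions, $S$ is one of $\mathcal{C}_1,\mathcal{C}_2,\mathcal{C}_3,\mathcal{C}_s,\mathcal{C}_{2v},\mathcal{C}_{3v}$, no vertex is central, and $b_x(G)=1$ for every $x\in S$ of order two.
\end{itemize}
\end{theorem}
\textbf{Proof.} For necessity we recall the argument of \cite{cfgsw}. If (i) holds, then so do the Laman conditions, and $m_G=0$. For a reflection this says that $b_x=1$. For the half-turn it says that $2j_x+b_x=1$. For a rotation of order at least three, with angle $\varphi$, it says that $(j_x-1)2\cos\varphi=1$. Since $2\cos\varphi$ is an algebraic integer, either $j_x=0$ and $x$ has order three, or $j_x=2$ and $x$ has order six. The latter is impossible, because the half-turn $x^3$ fixes no vertex.

Conversely, assume (ii). Then $\RR\neq\emptyset$. Let $\Lambda$, $\chi$ and $H$ be as in Theorem \ref{main}. We have $m_H(Id)\geq0$. If $x$ has order three, then $m_H(x)=0$. If $x$ has order two, then $m_H(x)=1-b_x(H)\in\{0,1\}$. So $\sum_x\chi(x)m_H(x)>-|\Lambda|$. By (\ref{char}) this sum is a multiple of $|\Lambda|$, so it is non-negative. Theorem \ref{main}, with $P=\emptyset$, now gives (i). $\square$

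\medskip
For the conjecture of \cite[Section 6.1]{S3} we assume, as in \cite{cfgsw}, that the joints are distinct. This means that at most one vertex is central. The \emph{pinned Laman conditions} \cite{SSW} are that $|E(G)|=2|V(G)\setminus P|$ and that every subgraph $H$ with an edge satisfies
\[ |E(H)|\leq\min\big\{2|V(H)|-3,\ 2|V(H)\setminus P|\big\}. \]

\begin{theorem}\label{pinned}
Let $G$, $S$, $\Phi$ and $P$ be as in Theorem \ref{main}, with at most one central vertex. The following are equivalent:
\begin{itemize}
\item[(i)] the $(S,\Phi)$-generic realizations of $G$ are $P$-isostatic;
\item[(ii)] the pinned Laman conditions hold, $S$ acts freely on $E(G)$, and no unpinned vertex is central.
\end{itemize}
\end{theorem}
\textbf{Proof.} Assume (i). The counts follow by comparing dimensions. Comparing characters gives $b_x=i_x\tr x$, where $i_x$ is the number of unpinned vertices fixed by $x$. So $b_x=0$ for a reflection, and $b_x=i_x=0$ for the half-turn. Any other non-trivial rotation has $b_x=0$. It also has $i_x=0$, since either $\tr x\neq0$ or $x^2$ is the half-turn.

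Assume (ii). Condition (b) of Theorem \ref{main} is the inequality $|E(H)|\leq2|V(H)\setminus P|$ divided by $|S|$. For (a) it again suffices to show that $\Sigma=\sum_x\chi(x)m_H(x)$ exceeds $-|\Lambda|$. If $H$ contains the central vertex, then $m_H(x)=-\det x$ for all $x\neq Id$, so $\Sigma\geq1-|\Lambda|$. Otherwise
\[ \Sigma=2|V(H)|-|E(H)|-|\Lambda|\tau_\chi(\Lambda)\geq3-|\Lambda|\tau_\chi(\Lambda). \]
This exceeds $-|\Lambda|$, because $\tau_\chi(\Lambda)$ is at most $3$, $2$ or $1$ when $|\Lambda|$ is $1$, $2$ or at least $3$, respectively. $\square$

\section{Overbraced frameworks}
\label{sec:over}

In this section no vertex is pinned, at most one vertex is central, and $\chi:S\to\C^\times$ is any homomorphism. We use two known results. The first is due to Rado, and its algorithmic part follows from Edmonds' matroid intersection algorithm; see \cite{sch}.

\begin{theorem}\label{rado}
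Subspaces $L_e$, $e\in F$, of a vector space have linearly independent representatives if and only if $\dim\sum_{e\in F'}L_e\geq|F'|$ for all $F'\subseteq F$. In polynomial time one can decide this and find such representatives.
\end{theorem}

\begin{theorem}[Chatterjee, Ghosh, Gurjar, Raj]\label{cggr}\cite[Theorem 1.3]{CGGR}
Let $A_0,\ldots,A_k$ and $B_0,\ldots,B_k$ be square matrices of the same size over a field, where $A_i$ and $B_i$ have rank at most one for $i\geq1$. There is a deterministic polynomial time algorithm that decides whether $\det(A_0+\sum y_iA_i)=\det(B_0+\sum y_iB_i)$ as polynomials.
\end{theorem}

We first note that
\begin{equation}\label{comp}
r_\chi(F)\leq r_{\det}(F)\qquad\textrm{for all }F\subseteq E_\chi\cap E_{\det}.
\end{equation}
Indeed, in (\ref{rank}) the non-central vertex orbits contribute equally to both sides. A central vertex is fixed by all of $S$. So it contributes exactly $c_\chi(\Lambda_i)$ or $c_{\det}(\Lambda_i)$, which cancels the subtracted term. For the other components we use $c_{\det}(\Lambda_i)\leq c_\chi(\Lambda_i)$. These two numbers are equal if $\Lambda_i$ is trivial or generated by a reflection, and otherwise the first is zero.

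Call a set $K\subseteq E_{\det}$ \emph{critical} if it is a minimal non-empty set with $|K|\geq r_{\det}(K)$. By Lemma \ref{det}, the critical sets are the circuits of $\mathcal{M}_{\det}$, and they satisfy $|K|=r_{\det}(K)$.

If $K\subseteq E_\chi$ and $|K|=r_\chi(K)$, let $D^K_\chi(q)$ be the determinant of the functionals $q_e\cdot u_e$, $e\in K$, on the $|K|$-dimensional space $\{(u_e)_{e\in K}\mid u\in U_\chi(G)\}$. This polynomial is linear in each variable $q_e\in\C^2$. It is defined up to a non-zero factor, and it does not involve the positions of the joints.

\begin{theorem}\label{over}
A set $F\subseteq E_\chi$ is independent in $\mathcal{M}_\chi$ if and only if
\begin{itemize}
\item[(a)] $|F'|\leq r_\chi(F')$ for all $F'\subseteq F$, and
\item[(b)] there is no critical set $K\subseteq F$ such that $D^K_\chi$ is a constant multiple of $D^K_{\det}$.
\end{itemize}
If (a) holds, then the critical subsets of $F$ are pairwise disjoint.
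\end{theorem}
\textbf{Proof.} Condition (a) is clearly necessary, so we assume it. By (\ref{comp}), every critical set $K\subseteq F$ has $r_\chi(K)=|K|$, so $D^K_\chi$ is defined. If two different critical sets $K,K'\subseteq F$ intersect, then (\ref{comp}) and submodularity give
\[ r_\chi(K\cup K')\leq r_{\det}(K\cup K')\leq|K|+|K'|-\big(|K\cap K'|+1\big)<|K\cup K'|, \]
contrary to (a).

We claim that every circuit $C\subseteq F$ of $\mathcal{M}_\chi$ is critical. Its rank is $|C|-1<r_\chi(C)$. So there is a map $u$ as in Lemma \ref{diff} with $t\neq0$. By that lemma, the support of $t$ contains a critical set $K$. Suppose $K\neq C$. Then $K$ is independent in $\mathcal{M}_\chi$. Since $|K|=r_\chi(K)$, its rows span all coordinates of the maps $u\mapsto u_e$, $e\in K$. Hence $t=0$ on $K$, a contradiction.

It remains to decide when a critical set $K\subseteq F$ is dependent in $\mathcal{M}_\chi$. Let $Z\subseteq(\C P^1)^K$ be the Zariski closure of the set of all tuples of directions $([p_e])_{e\in K}$ with $(G,p)\in\RR$. Then $K$ is dependent if and only if $D^K_\chi$ vanishes on $Z$.

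The variety $Z$ is irreducible, since $\PP$ is a vector space. As in the proof of Lemma \ref{suff}, the differentials of the directions represent $\mathcal{M}_{\det}$. Since $K$ is a circuit of this matroid, $Z$ is a hypersurface, and each projection of $Z$ that forgets one factor is dominant. So the irreducible equation $h$ of $Z$ involves every $q_e$. Therefore a polynomial that is linear in each $q_e$ vanishes on $Z$ if and only if it is a constant multiple of $h$.

Finally, $D^K_{\det}$ vanishes on $Z$ because of the motion $Jp$, and it is non-zero by Theorem \ref{rado}. So we may take $h=D^K_{\det}$. $\square$

\medskip
For example, let $S=\mathcal{C}_m$ be generated by the rotation $c$ through $2\pi/m$, and let $\chi(c)=e^{2\pi ij/m}$. For a non-central vertex $v$ and $0<a<b<m/2$, the edges $\{v,c^av\}$ and $\{v,c^bv\}$ form a critical set. Diagonalizing $c$, we find that this set is dependent in $\mathcal{M}_\chi$ exactly when
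\[ \sin\frac{(j+1)a\pi}{m}\,\sin\frac{(j-1)b\pi}{m}=\sin\frac{(j-1)a\pi}{m}\,\sin\frac{(j+1)b\pi}{m}. \]
The solution $(m,j,a,b)=(8,4,1,3)$ is $K_{4,4}$ with its joints on a circle.

\begin{corollary}
Fix $S$. The rank of each matroid $\mathcal{M}_\chi$ can be computed deterministically with polynomially many arithmetic operations. Hence there is such an algorithm for $(S,\Phi)$-generic forced-symmetric rigidity for every $S$, and for $(S,\Phi)$-generic infinitesimal rigidity if $S$ is $\mathcal{C}_m$, $\mathcal{C}_s$ or $\mathcal{C}_{2v}$.
\end{corollary}
\textbf{Proof.} By the greedy algorithm, it suffices to test independence. Theorem \ref{rado} decides (a). It also decides the condition in Lemma \ref{det}, if we repeat one element at a time. So we can list the critical subsets $K$ of $F$, which are disjoint circuits of $\mathcal{M}_{\det}$. For each of them, Theorem \ref{rado} finds a point where $D^K_{\det}\neq0$, and this determines the only possible constant in (b). Theorem \ref{cggr}, with $q_e=(1,y_e)$, then decides (b).

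Forced-symmetric rigidity is determined by the rank of the block with $\chi=1$. If $S$ is abelian, then the rank of $\mathbf{R}(G,p)$ is the sum of the ranks of all the $\chi$-blocks. $\square$

\section{Further work}

\subsection{Overbraced frameworks with dihedral symmetry}

Theorem \ref{main} decides independence for every point group, but it does not give the rank of a dependent framework. For $\mathcal{C}_{mv}$ with $m\geq3$, the blocks of the two-dimensional representations are not covered by Theorem \ref{over}. So we have not characterized the infinitesimally rigid overbraced frameworks for these groups.

\subsection{The exceptional circuits}

Condition (b) of Theorem \ref{over} is a polynomial identity rather than a count. It would be interesting to list the critical sets for which the identity holds. This would decide whether the known counts suffice for all rotation groups of odd order, as conjectured in \cite{LS1}. The structure theorem for matrices with equal principal minors in \cite{CGGR} may be useful here.

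\end{document}
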